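\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\title{Biorthogonal Dualities of Elliptic Stochastic Higher Spin Vertex Models of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tbx}{\tilde{\mathbf{x}}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We prove a Markov duality between two dynamic stochastic higher spin vertex models with elliptic weights. The two models have independent dynamic parameters and any numbers of species. The duality functions are explicit, and they are biorthogonal when the numbers of species agree. For one species they are nested products of ${}_{12}V_{11}$ series, which degenerate to the ${}_3\varphi_2$ duality functions of Kuan and Zhou.

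For spin $1/2$ we find all duality functions that are theta functions of order one in the rapidities. We also obtain a duality for a time-homogeneous exclusion process on $\Z$ with positive elliptic jump rates.
\end{abstract}

\section{Introduction}

A Markov duality expresses expectations for one process through the evolution of another, which may have far fewer particles. Dualities are known for ASEP \cite{Sch} and for the stochastic higher spin vertex models, with one species \cite{CP} or several \cite{Kuan}.

In the dynamic models of Borodin \cite{Bor} and Aggarwal \cite{Agg}, the transition probabilities also depend on the height function. Borodin and Corwin \cite{BC} showed that dynamic ASEP is dual to ASEP. Kuan and Zhou \cite{KZ} proved that the dynamic higher spin vertex model is dual to a non-dynamic one. Their duality functions $\D_c^{\mathrm{KZ}}$ are products of ${}_3\varphi_2$ series, and they obtain orthogonality in a limit of $c$. In continuous time, Groenevelt and Wagenaar \cite{GW} found a $q$-Racah duality between two dynamic exclusion processes, and Wagenaar \cite{Wag} treated inclusion processes. All of these dynamic results are for one species and trigonometric weights. Aggarwal, Borodin and Bufetov \cite{ABB} constructed stochastic vertex models with elliptic weights. To our knowledge, no duality was known for them.

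Our main result, Theorem~\ref{main}, is a duality at the elliptic level. Both models are dynamic, each has any number of species, and the spins are arbitrary positive half-integers. Theorem~\ref{biorth} gives biorthogonality when the numbers of species agree, with no limit of the free parameters. Corollary~\ref{trig} recovers $\D_c^{\mathrm{KZ}}$ as a degeneration. Theorem~\ref{class} is a converse for spin $1/2$, in every rank. The elliptic duality functions depend on the rapidities, and hence on time. Theorem~\ref{asep} shows that they still yield a duality of time-homogeneous processes on the infinite line.

The proof encodes a configuration by complex labels, which hides the number of species. One three-term identity then turns the duality relation into the exchange relation of the first model, with the labels of the second model serving as rapidities. That relation can be solved completely.

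Several ingredients are known. The idea of taking a row of vertex weights as the duality function is in \cite{KZ}, where it is credited to discussions with Wheeler and Mead. The $R$-matrix is that of \cite{JMO}, written in the operator style of \cite{SU}, and fusion is as in \cite{JKMO}. The stochastic normalization is that of \cite{ABB}, written for any number of colors. For equal ranks, the local factor of our spin $1/2$ kernel is a form of the factorized $L$-operator in \cite{Has}, so in that case the intertwining relation \eqref{int} below is essentially a known $RLL$ relation. The triangular shape of the kernel also appears in \cite{MN}. The function attached to one line is an elliptic weight function \cite{TV,Ros11}. For one species it is an elliptic $6j$-symbol \cite{FT}, whose biorthogonality is known \cite{SZ,Ros07,Kon}.

\section{Preliminaries and Notations}

\subsection{Theta Functions}

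Fix $\eta\ne0$ and $\operatorname{Im}\tau>0$, and put $[u]=\theta_1(\eta u\,|\,\tau)$. This function is odd and entire, with simple zeros on $\Gamma=\eta^{-1}(\Z+\tau\Z)$. Write $[u]_k=[u][u+1]\cdots[u+k-1]$ and $[k]!=[1]_k$. The Weierstrass three-term identity \cite[Chapter 11]{GR} reads
\begin{equation}\label{W}
[\eps][\delta-w][U+\eps][U+\delta+w]-[\delta][\eps-w][U+\delta][U+\eps+w]
=[w][\delta-\eps][U+w][U+\delta+\eps].
\end{equation}
We use the terminating series
\[
{}_{12}V_{11}(A;e_1,\dots,e_7)=\sum_{k\ge0}\frac{[A+2k]}{[A]}\frac{[A]_k}{[1]_k}\prod_{i=1}^7\frac{[e_i]_k}{[1+A-e_i]_k}.
\]
Parameters are generic unless stated otherwise. Identities extend by continuity to all values at which their terms are finite.

\subsection{The Elliptic Stochastic Vertex Model}\label{model}

There are $n$ colors $0,\dots,n-1$, where color $0$ denotes a hole. The dynamic parameters are $a_0,\dots,a_{n-1}$ and $v$.

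First consider $L$ lines of spin $1/2$ with rapidities $x=(x_1,\dots,x_L)$. A state is a word $i_1\cdots i_L$ in the colors. We identify it with its vector of \emph{labels} $z$, given by
\[
z_t=a^{(t)}_{i_t},\qquad a_i^{(t)}=a_i+\#\{s<t:i_s=i\}.
\]
Let $s_t$ exchange entries $t$ and $t+1$ of a vector. With $\delta=z_t-z_{t+1}$, define
\begin{equation}\label{R}
(R_t(w)f)(z)=\frac{[1][\delta-w]}{[1+w][\delta]}f(z)+\frac{[w][\delta+1]}{[1+w][\delta]}f(s_tz),
\qquad \psi(z;x)=\prod_{t=1}^L[v+x_t+z_t-t].
\end{equation}
If $i_t\ne i_{t+1}$, then $s_tz$ is the word with these two letters exchanged. If $i_t=i_{t+1}$, then $\delta=-1$ and the two coefficients are $1$ and $0$.

At a vertex where lines $t$ and $t+1$ cross, $x$ becomes $s_tx$, and the word is updated by the transition matrix
\[
P_t=\psi(\cdot\,;x)^{-1}R_t(x_{t+1}-x_t)\,\psi(\cdot\,;s_tx).
\]
Its rows sum to $1$, by \eqref{W} with $\eps=-1$ and $U=v+x_t+z_{t+1}-t$. For $n=2$ these are the weights of \cite[Definition 1.1]{ABB}; see the Appendix.

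Now let line $p$ have rapidity $x_p$ and \emph{capacity} $J_p\in\Z_{>0}$, which is twice its spin. A \emph{cut} is a list $\bx=((x_p,J_p))_{p=1}^N$. Put $S_p=J_1+\dots+J_p$ and $L=S_N$. Replace line $p$ by a block of $J_p$ lines of capacity one, with rapidities $x_p,x_p+1,\dots,x_p+J_p-1$. Call the resulting vector $\bx\up$, and let $\bx\dn$ be the same vector with each block reversed.

A configuration is an array $\mu=(\mu_{p,i})$ of nonnegative integers with $\sum_i\mu_{p,i}=J_p$. A word \emph{represents} $\mu$ if its $p$th block has $\mu_{p,i}$ letters of color $i$. The set $Z_p$ of labels in that block depends only on $\mu$. To cross lines $p$ and $p+1$, choose a representing word and perform the $J_pJ_{p+1}$ elementary crossings. By Lemma~\ref{fusion}(b) below, the law of the new configuration does not depend on the choice.

A \emph{diagram} is a sequence of cuts $\bx(0),\dots,\bx(T)$, each obtained from the previous one by crossing two adjacent lines. For example, sweeping a down-right path across a rectangle of $\Z^2$ gives a diagram. Each diagram defines a Markov chain $\mu(0),\dots,\mu(T)$, which conserves the total number of letters of each color.

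The \emph{reversed model} is the same model rotated by a half turn. It has its own number of colors $m$ and its own parameters $b_0,\dots,b_{m-1},v'$. Its configurations $\xi(0),\dots,\xi(T)$ run through the diagram from $\bx(T)$ back to $\bx(0)$, and its blocks have the rapidities $\bx\dn$. A word $j_1\cdots j_L$ has the labels
\[
y_t=b^{(t)}_{j_t},\qquad b_j^{(t)}=b_j+\#\{s>t:j_s=j\},
\]
and $Y_p$ denotes the set of labels in block $p$. The operator $R'_t(w)$ acts on $y$ by \eqref{R}, with $\eps=y_{t+1}-y_t$ in place of $\delta$. The function $\psi$ is replaced by $\psi'(y;x)=\prod_t[v'+x_t+y_t+t]$. We put
\begin{align*}
\Psi(\mu;\bx)&=\psi(z;\bx\up)=\prod_p\prod_{z\in Z_p}[v+x_p+z-S_{p-1}-1],\\
\Psi'(\xi;\bx)&=\psi'(y;\bx\dn)=\prod_p\prod_{y\in Y_p}[v'+x_p+y+S_p].
\end{align*}

\begin{remark}
The weights can be made nonnegative for every $\tau\in\mathbf{i}\R_{>0}$. Take real parameters with $x_{p+1}-x_p>J_p-1$ at each vertex, so that each elementary crossing has $w>0$. Take $|a_i-a_k|>L+\max w$ for $i\neq k$, and take $v$ large. For small $\eta>0$ every bracket then has the sign of its argument, and all weights are nonnegative. For other parameters, expectations are read as weighted sums.
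\end{remark}

\subsection{Algebraic Background}

Up to the factor $[1]/[1+w]$, the coefficients in \eqref{R} are the $A^{(1)}_{n-1}$ face weights of \cite{JMO}; see also \cite[Section 2]{Has}. They satisfy the Yang--Baxter and inversion relations
\begin{equation}\label{YBE}
R_t(u)R_{t+1}(u+w)R_t(w)=R_{t+1}(w)R_t(u+w)R_{t+1}(u),\qquad R_t(w)R_t(-w)=1 .
\end{equation}
Let $\tilde x$ be a rearrangement of the lines $x$. Pass from $x$ to $\tilde x$ by crossings at positions $t_1,\dots,t_k$, with no two lines crossing twice. Let $w_r$ be the right rapidity minus the left rapidity just before the $r$th crossing. By \eqref{YBE}, the products
\[
R_{x\to\tilde x}=R_{t_1}(w_1)\cdots R_{t_k}(w_k),\qquad R'_{x\to\tilde x}=R'_{t_k}(w_k)\cdots R'_{t_1}(w_1)
\]
do not depend on the choice of crossings. The two transition matrices at a vertex $\bx\to\tbx$ are
\begin{equation}\label{P}
P=\Psi(\bx)^{-1}R_{\bx\up\to\tbx\up}\Psi(\tbx),\qquad
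P'=\Psi'(\tbx)^{-1}R'_{\bx\dn\to\tbx\dn}\Psi'(\bx).
\end{equation}

Call $f$ \emph{$s_t$-invariant} if $f(s_tz)=f(z)$ whenever $i_t\ne i_{t+1}$. We need the following form of fusion, which is proved in Section~\ref{pffusion}.

\begin{lemma}\label{fusion}
\textup{(a)} The image of $R_t(1)$ is the space of $s_t$-invariant functions.

\textup{(b)} Suppose $x_{r+1}=x_r+1$, and these two lines have positions $t,t+1$ in $\tilde x$, in the same order. Then $R_{x\to\tilde x}$ maps $s_t$-invariant functions to $s_r$-invariant functions.

\textup{(c)} Let $\Pi=R_{\bx\up\to\bx\dn}$. At any word representing $\mu$, the value of $\Pi f$ is $\sum_z\varrho(z)f(z)$, summed over the words $z$ representing $\mu$. Here
\[
\varrho(z)=\prod_p\frac{[1]^{J_p}}{[J_p]!}\prod_{s<t\text{ in block }p}\frac{[z_s-z_t-1]}{[z_s-z_t]} .
\]
The same holds for $\Pi'=R'_{\bx\up\to\bx\dn}$, with the weight $\varrho'(y)$ in which $y_t-y_s$ replaces $z_s-z_t$.
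\end{lemma}

\section{Main Results}

\begin{definition}
A function $D(\mu,\xi;\bx)$ is a \emph{duality function} if, for every diagram and all initial configurations,
\[
\mathbf{E}_\mu\big[D(\mu(T),\xi;\bx(T))\big]=\mathbf{E}_\xi\big[D(\mu,\xi(T);\bx(0))\big].
\]
\end{definition}

Equivalently, $PD(\tbx)=P'D(\bx)$ at every vertex, where $P$ acts on $\mu$ and $P'$ acts on $\xi$. A \emph{conserved factor} is a function of the color totals of $\mu$ and $\xi$. Multiplying by a conserved factor preserves duality.

For sets $Z=\{z_1,\dots,z_J\}$ and $Y=\{y_1,\dots,y_J\}$, define
\begin{equation}\label{F}
F(Z,Y;x)=\frac{[1]^J}{[J]!}\sum_{\sigma\in \mathfrak{S}_J}\prod_{t=1}^J\frac{[x+J-t+z_{\sigma t}+y_t]}{[z_{\sigma t}+y_t]}
\prod_{s<t}\frac{[z_{\sigma s}-z_{\sigma t}-1][z_{\sigma s}+y_t+1]}{[z_{\sigma s}-z_{\sigma t}][z_{\sigma s}+y_t]} .
\end{equation}
We will see that $F$ does not depend on the ordering of $Y$. For $\gamma\in\C$, put
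\[
K_\gamma(\mu,\xi;\bx)=\prod_{p=1}^NF(Z_p,Y_p+\gamma;x_p)\prod_{p<r}\ \prod_{z\in Z_p,\,y\in Y_r}\frac{[z+y+\gamma+1]}{[z+y+\gamma]} .
\]
Write $\bx+c$ for the cut with $c$ added to every rapidity.

\begin{theorem}\label{main}
For all $n,m\ge1$, all capacities, and all dynamic parameters $(a,v)$ and $(b,v')$, the elliptic stochastic vertex model is dual to the reversed model with respect to
\[
\D_{c,\gamma}(\mu,\xi;\bx)=\frac{K_\gamma(\mu,\xi;\bx+c)}{\Psi(\mu;\bx)\,\Psi'(\xi;\bx)},\qquad c,\gamma\in\C .
\]
\end{theorem}

\begin{example}
For capacity one, put $u_{st}=z_s+y_t+\gamma$. Then
\begin{equation}\label{K1}
K_\gamma(z,y;x)=\prod_t\frac{[x_t+u_{tt}]}{[u_{tt}]}\prod_{s<t}\frac{[u_{st}+1]}{[u_{st}]} .
\end{equation}
For $n=m=2$ and any capacity, each factor $F$ is a single sum, given in Proposition~\ref{V}.
\end{example}

To state biorthogonality, let $a_{p,i}=a_i+\sum_{r<p}\mu_{r,i}$ and
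\[
W(\mu)=\prod_{p=1}^N\frac{[J_p]!\ \prod_{z\in Z_p}\prod_k[z+b_k+\gamma]}{\prod_i[\mu_{p,i}]!\ \prod_{i\ne k}[a_{p,i}-a_{p,k}-\mu_{p,k}]_{\mu_{p,i}}} .
\]
Define $W'(\xi)$ by the same formula, with $(\xi,Y_p,b,a)$ in place of $(\mu,Z_p,a,b)$ and with $b_{p,j}=b_j+\sum_{r>p}\xi_{r,j}$.

\begin{theorem}\label{biorth}
Let $n=m$ and $\vartheta=L-1+\sum_k(a_k+b_k+\gamma)$. Let $\bx^*$ be the cut with rapidities $x_p^*=1-J_p-\vartheta-x_p$. Then, summing over all configurations $\xi$,
\[
\sum_\xi K_\gamma(\mu,\xi;\bx)K_\gamma(\tilde\mu,\xi;\bx^*)W'(\xi)=\frac{\delta_{\mu,\tilde\mu}}{W(\mu)}\prod_p[x_p]_{J_p}[x_p^*]_{J_p}.
\]
The same relation holds with the roles of $(\mu,W)$ and $(\xi,W')$ exchanged.
\end{theorem}

As $\tau\to\mathbf{i}\infty$, we may replace $[u]$ by $q^u-q^{-u}$ with $q=e^{\pi\mathbf{i}\eta}$. If also $q^v,q^{v'}\to\infty$, then the factors $\Psi$ and $\Psi'$ cancel from \eqref{P}. We call the result the \emph{trigonometric model}. Let $K^{\mathrm{tr}}_\gamma$ be $K_\gamma$ with the brackets containing $x$ deleted from \eqref{F}.

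\begin{corollary}\label{trig}
\textup{(a)} $K_\gamma^{\mathrm{tr}}$ is a duality function for the trigonometric models, and it does not depend on the rapidities. If $n=m$, then
\[
\sum_\xi K^{\mathrm{tr}}_\gamma(\mu,\xi)K^{\mathrm{tr}}_\gamma(\tilde\mu,\xi)W'(\xi)=\delta_{\mu,\tilde\mu}/W(\mu).
\]

\textup{(b)} Let $n=m=2$, $J_p=2I_p$, $q^{2(a_1-a_0)}=e^{-2\pi\mathbf{i}\lambda}$ and $q^{b_1-b_0}\to\infty$. Then the two models become those of \cite{KZ}. For a suitable $\gamma$, a conserved factor times $K^{\mathrm{tr}}_\gamma$ converges to $\D^{\mathrm{KZ}}_c$.
\end{corollary}

Next we give the converse. Let all capacities be one, and fix the color totals $\alpha=(\alpha_i)$ and $\beta=(\beta_j)$ of the two models. A duality function $D$ has \emph{order one} if each entry of $\psi\psi'D$ has the form $C\prod_te^{\nu_tx_t}[x_t+c_t]$. The constants $C,\nu_t,c_t$ may depend arbitrarily on the entry $(z,y)$.

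Let $y^\circ$ be the word of the reversed model whose colors weakly increase from left to right. It divides the positions into blocks of lengths $\beta_0,\dots,\beta_{m-1}$. Let $\mathcal F$ be the space of functions of $z$ that depend only on the number of letters of each color in each of these blocks. Its dimension is the number of nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$. For $f\in\mathcal F$, put
\[
d_f(\cdot\,,y)=R_{-y\to-y^\circ}f .
\]
This is a partition function of the first model in which the rapidities are $-y_1,\dots,-y_L$.

\begin{theorem}\label{class}
Let all capacities be one.

\textup{(a)} The duality functions of order one are exactly the sums, over disjoint sets of entries $(z,y)$, of functions
\begin{equation}\label{all}
e^{\nu\sum_tx_t}\,\frac{d_f(z,y)\prod_t[x_t+c+z_t+y_t]}{\psi(z;x)\psi'(y;x)},\qquad f\in\mathcal F,\quad c,\nu\in\C .
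\end{equation}
That is, each function \eqref{all} is a duality function, and each duality function of order one is a sum of such functions with disjoint supports. For fixed $(c,\nu)$, the functions \eqref{all} form a space of dimension $\dim\mathcal F$.

\textup{(b)} If $n=m=2$ and $\nu=0$, this space is spanned by the functions $\D_{c-\gamma,\gamma}$ as $\gamma$ varies.

\textup{(c)} For the trigonometric models, the duality functions that do not depend on the rapidities are exactly the $d_f$ with $f\in\mathcal F$.
\end{theorem}

\begin{remark}
By Theorem~\ref{multi}, each function \eqref{all} yields a duality function for all capacities. We do not claim that these exhaust the dualities when some capacity exceeds one.
\end{remark}

Finally we pass to continuous time. Place $k$ particles of colors $1,\dots,n-1$ on distinct sites of $\Z$. Define $a_i^{(t)}$ as before for $i\ge1$, and put $a_0^{(t)}=a_0+t-\#\{\text{particles left of }t\}$ and $z_t=a^{(t)}_{i_t}$. In the \emph{elliptic dynamic ASEP}, sites $t$ and $t+1$ exchange their contents at rate
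\begin{equation}\label{rate}
\frac{[z_t-z_{t+1}+1]}{[z_t-z_{t+1}]}\cdot\frac{[v+z_{t+1}-t][v+z_t-t-1]}{[v+z_{t+1}-t-1][v+z_t-t]} .
\end{equation}
Let $\tau\in\mathbf{i}\R_{>0}$, $\eta>0$ and $\omega=\tau/(2\eta)$. Assume that, for all $i,j\ge1$ with $i\neq j$,
\begin{equation}\label{pos}
a_0,v\in\R,\qquad a_1,\dots,a_{n-1}\in\omega+\R,\qquad k<v+a_0<\eta^{-1},\qquad k<|a_i-a_j|<\eta^{-1}-k .
\end{equation}
Let $y$ be the reflection under $t\mapsto-t$ of a second such process, with data $m,k',b,v'$ that also satisfy \eqref{pos}. Put
\[
G_t(z,y)=\frac{[c+z_t+y_t]\prod_{i\ne i_t}[\gamma+a_i^{(t)}+y_t]}{[v+z_t-t][v'+y_t+t]} .
\]
Let $G_t^-$ be its value when all particles of both processes lie to the right of $t$, and $G_t^+$ its value when all lie to the left. Only finitely many factors differ from $1$ in
\[
\D(z,y)=\prod_{t\le0}\frac{G_t(z,y)}{G_t^-}\prod_{t>0}\frac{G_t(z,y)}{G_t^+}.
\]

\begin{theorem}\label{asep}
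Under \eqref{pos}, the rates \eqref{rate} are bounded, and they are positive when $i_t\ne i_{t+1}$. Let $\gamma\in\R$ and $\zeta(u)=\frac{[1]\,[u]'}{[0]'\,[u]}$. Choose $c\in\C$ so that every term is finite in
\[
\kappa=\zeta(c+a_0+b_0-k)-\zeta(c+a_0+b_0-k')+\zeta(v+a_0)-\zeta(v+a_0-k)-\zeta(v'+b_0)+\zeta(v'+b_0-k').
\]
Then
\[
\mathbf{E}_z[\D(z(T),y)]=e^{\kappa T}\,\mathbf{E}_y[\D(z,y(T))]\qquad\text{for all }T\ge0.
\]
If $k\ne k'$, then $c$ can be chosen so that $\kappa=0$. If $k=k'$, then $\kappa=0$ whenever $v+a_0=v'+b_0$.
\end{theorem}

\section{Algebraic Framework}

Let $E(z,y;x)$ be a function of two words that is entire in $x\in\C^L$. Call $E$ an \emph{intertwiner} if
\begin{equation}\label{int}
R_t(w)E(\cdot\,,\cdot\,;s_tx)=R'_t(w)E(\cdot\,,\cdot\,;x),\qquad w=x_{t+1}-x_t,\quad 1\le t<L.
\end{equation}
The first step removes the rapidities from this relation.

\begin{theorem}\label{two}
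The function $E=d(z,y)\prod_t[x_t+c+z_t+y_t]$ is an intertwiner if and only if, for all $z,y,t$,
\begin{equation}\label{X}
[1][\delta-\eps]\,d(z,y)+[\eps][\delta+1]\,d(s_tz,y)-[\delta][\eps+1]\,d(z,s_ty)=0,
\end{equation}
where $\delta=z_t-z_{t+1}$ and $\eps=y_{t+1}-y_t$. Terms with a zero coefficient are omitted.
\end{theorem}

The second step passes to stochastic matrices and to all capacities.

\begin{theorem}\label{multi}
If $E$ is an intertwiner, then $\Pi E(\bx\dn)=\Pi'E(\bx\up)$. The common value $\bar E(\bx)$ depends on the two words only through $(\mu,\xi)$, and $\bar E/(\Psi\Psi')$ is a duality function. For capacity one, $E/(\psi\psi')$ is a duality function only if $E$ is an intertwiner.
\end{theorem}

To apply these theorems we need a solution of \eqref{X}.

\begin{proposition}\label{sol}
The function $d_\gamma(z,y)=\prod_t[u_{tt}]^{-1}\prod_{s<t}[u_{st}+1]/[u_{st}]$ satisfies \eqref{X}. Moreover,
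\begin{equation}\label{tel}
\prod_{s<t}\frac{[u_{st}+1]}{[u_{st}]}=\prod_t\prod_j\frac{[z_t+b_j^{(t)}+\gamma]}{[z_t+b_j+\gamma]}=\prod_t\prod_i\frac{[a_i^{(t)}+y_t+\gamma]}{[a_i+y_t+\gamma]} .
\end{equation}
\end{proposition}

The last proposition evaluates $F$ for one species.

\begin{proposition}\label{V}
Let $0\le\mu,\xi\le J$ be integers, and let
\[
Z=\{a_1+r\}_{0\le r<\mu}\cup\{a_0+r\}_{0\le r<J-\mu},\qquad Y=\{b_1+r\}_{0\le r<\xi}\cup\{b_0+r\}_{0\le r<J-\xi}.
\]
For $\max(0,\mu+\xi-J)\le k\le\min(\mu,\xi)$, put $Z'=\{a_1+r\}_{0\le r<k}\cup\{a_0+r\}_{0\le r<\xi-k}$ and $Z''=Z\setminus Z'$. Then $F(Z,Y;x)=\sum_kT_k$, where
\begin{multline*}
T_k=\frac{[\xi]![J-\xi]!}{[J]!}\prod_{z'\in Z',\,z''\in Z''}\frac{[z'-z''-1]}{[z'-z'']}\\
\times\prod_{z\in Z'}\frac{[x+J-1+z+b_1][z+b_0+J-\xi]}{[z+b_1][z+b_0]}\prod_{z\in Z''}\frac{[x+J-\xi-1+z+b_0]}{[z+b_0]} .
\end{multline*}
If $\mu+\xi\le J$, then with $A=a_1-a_0-\xi$ the sum equals
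\[
T_0\cdot{}_{12}V_{11}(A;\,-\mu,\,-\xi,\,A+\mu+\xi-J,\,x+J-1+a_1+b_1,\,J-\xi+a_1+b_0,\,1-\xi-a_0-b_1,\,2-J-x-a_0-b_0).
\]
\end{proposition}

\section{Proofs of Algebraic Framework}

\subsection{Proof of Lemma \ref{fusion}}\label{pffusion}

(a) The expression
\[
(R_t(1)f)(z)=\frac{[1]}{[2]}\Big(\frac{[\delta-1]}{[\delta]}f(z)+\frac{[\delta+1]}{[\delta]}f(s_tz)\Big)
\]
is $s_t$-invariant. Conversely, $R_t(1)$ commutes with multiplication by $s_t$-invariant functions. If $x_{t+1}=x_t+1$, it maps $\psi(\cdot\,;s_tx)$ to the nowhere vanishing $s_t$-invariant function $\psi(\cdot\,;x)$. So its image contains every $s_t$-invariant function.

(b) Write $f=R_t(1)g$. The two lines do not cross on the way from $x$ to $\tilde x$. Hence
\[
R_{x\to\tilde x}f=R_{x\to s_t\tilde x}\,g=R_r(1)R_{s_rx\to s_t\tilde x}\,g,
\]
which is $s_r$-invariant by (a).

(c) It suffices to treat one block of length $J$. Suppose first that its colors are distinct, so that the labels are independent variables. The reversal of the block can begin with a crossing at any position, and that crossing has $w=1$. By (a), $\Pi f$ is symmetric. We may therefore read off the coefficient of $f(z)$ from the value of $\Pi f$ at the reversal of $z$. Only the term that exchanges the labels at every crossing contributes. It equals
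\[
\prod_{s<t}\frac{[t-s]}{[t-s+1]}\cdot\frac{[z_t-z_s+1]}{[z_t-z_s]}=\varrho(z).
\]
Now specialize the labels to those of an arbitrary word. They remain distinct modulo $\Gamma$, so no pole arises. An ordering that is not a word has some label $u+1$ before the label $u$, and then $\varrho=0$. The statement for $\Pi'$ is the mirror image. \qed

\subsection{Proof of Theorem \ref{two}}

Put $U=x_t+c+z_{t+1}+y_t$. Sites $t$ and $t+1$ contribute the following brackets to the four values of $E$ in \eqref{int}:
\begin{align*}
E(z,y;s_tx)&:\ [U+\delta+w][U+\eps], & E(s_tz,y;s_tx)&:\ [U+w][U+\delta+\eps],\\
E(z,y;x)&:\ [U+\delta][U+\eps+w], & E(z,s_ty;x)&:\ [U+w][U+\delta+\eps].
\end{align*}
The other sites give a common factor. Apply \eqref{W} to the two terms containing $d(z,y)$. The difference of the two sides of \eqref{int} becomes the left side of \eqref{X}, multiplied by
\[
\frac{[w][U+w][U+\delta+\eps]}{[1+w][\delta][\eps]}\prod_{r\ne t,t+1}[x_r+c+z_r+y_r].
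\]
This factor is not identically zero. \qed

\subsection{Proof of Theorem \ref{multi}}

The operators $R$ and $R'$ act on different variables, so they commute. Iterating \eqref{int} gives
\begin{equation}\label{iter}
R_{x\to\tilde x}E(\tilde x)=R'_{x\to\tilde x}E(x).
\end{equation}
For $x=\bx\up$ and $\tilde x=\bx\dn$, this is $\Pi E(\bx\dn)=\Pi'E(\bx\up)$. By Lemma~\ref{fusion}(c), the left side depends on $z$ only through $\mu$, and the right side depends on $y$ only through $\xi$.

Consider a vertex $\bx\to\tbx$. We can pass from $\bx\up$ to $\tbx\dn$ through $\tbx\up$ or through $\bx\dn$. In both cases no two lines cross twice. With \eqref{iter}, this gives
\[
R_{\bx\up\to\tbx\up}\bar E(\tbx)
=R_{\bx\up\to\bx\dn}R_{\bx\dn\to\tbx\dn}E(\tbx\dn)
=R_{\bx\up\to\bx\dn}R'_{\bx\dn\to\tbx\dn}E(\bx\dn)
=R'_{\bx\dn\to\tbx\dn}\bar E(\bx).
\]
Divide by $\Psi(\mu;\bx)\Psi'(\xi;\tbx)$. By \eqref{P}, the result is $PD(\tbx)=P'D(\bx)$ for $D=\bar E/(\Psi\Psi')$. For capacity one the displayed relation is \eqref{int} itself, which gives the converse. \qed

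\section{Proofs of Application to the Elliptic Models}

\subsection{Proof of Proposition \ref{sol} and Theorem \ref{main}}

Multiplying $d_\gamma$ by the conserved factor $\prod_{s,t}[u_{st}]$ gives $\prod_{s<t}[u_{st}+1][u_{ts}]$. Fix $t$. The factors other than $[u_{t,t+1}+1][u_{t+1,t}]$ have a product that is invariant under $z\mapsto s_tz$ and under $y\mapsto s_ty$. Put $U=u_{t+1,t}+1$. At $(z,y)$, $(s_tz,y)$ and $(z,s_ty)$, the two remaining factors are
\[
[U+\delta+\eps][U-1],\qquad [U+\eps][U+\delta-1],\qquad [U+\delta][U+\eps-1].
\]
So \eqref{X} is \eqref{W} with $w=-1$.

For fixed $s$, the labels $y_t$ of color $j$ with $t>s$ are $b_j,b_j+1,\dots,b_j^{(s)}-1$. The product over them telescopes, which gives the first equality in \eqref{tel}. The second follows in the same way by fixing $t$. This proves the proposition.

By Theorem~\ref{two}, the function $E(z,y;x)=K_\gamma(z,y;x+c)$ given by \eqref{K1} is an intertwiner. Its factors with $s$ and $t$ in different blocks have a product that depends only on $(\mu,\xi)$. By Lemma~\ref{fusion}(c), $\Pi$ turns the factors inside block $p$ into $F(Z_p,Y_p+\gamma;x_p+c)$. Hence $\bar E(\bx)=K_\gamma(\mu,\xi;\bx+c)$, and Theorem~\ref{main} follows from Theorem~\ref{multi}. The case of one line with distinct colors also shows that $F$ is symmetric in $Y$. \qed

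\subsection{Proof of Proposition \ref{V}}

Suppose first that $Y=\{b,\dots,b+J-1\}$ has one color. Then $\Pi'$ is the identity, so $F$ is \eqref{K1} with $\gamma=0$, $y_t=b+J-t$ and $x_t=x+t-1$. This telescopes to
\[
\prod_{z\in Z}\frac{[x+J-1+z+b]}{[z+b]} .
\]
In general, list the $\xi$ labels of color $1$ first in $Y$, and group the terms of \eqref{F} by the set $Z'=\{z_{\sigma1},\dots,z_{\sigma\xi}\}$. The sums over the orderings of $Z'$ and of its complement $Z''$ are one-color cases, with rapidities $x+J-\xi$ and $x$. This gives the formula for $T_k$, for an arbitrary subset $Z'$. The factor $\prod[z'-z''-1]$ vanishes unless $Z'$ consists of initial segments of the two colors.

Passing from $k$ to $k+1$ moves $a_1+k$ into $Z'$ and moves $a_0+\xi-k-1$ out. After telescoping,
\[
\frac{T_{k+1}}{T_k}=\frac{[A+2k+2]}{[A+2k]}\cdot\frac{[A+k][k-\mu][k-\xi][A+\mu+\xi-J+k]}{[1+k][1+A+\mu+k][1+A+\xi+k][1+J-\mu-\xi+k]}\cdot\frac{g(a_1+k)}{g(a_0+\xi-k-1)},
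\]
where
\[
g(z)=\frac{[x+J-1+z+b_1][z+b_0+J-\xi]}{[z+b_1][x+J-\xi-1+z+b_0]}.
\]
This is the term ratio of the stated series. \qed

\subsection{Proof of Theorem \ref{biorth}}

Let $a,b\in\C^n$, $g_{ij}=a_i+b_j+\gamma$ and $x+x^*=-\sum_kg_{kk}$. We claim that
\begin{equation}\label{cauchy}
\sum_j\frac{[x+g_{ij}][x^*+g_{i'j}]}{[g_{ij}][g_{i'j}]}\cdot\frac{\prod_k[g_{ik}][g_{kj}]}{\prod_{k\ne j}[b_j-b_k]}
=\delta_{i,i'}[x][x^*]\prod_{k\ne i}[a_i-a_k].
\end{equation}
Indeed, the function
\[
u\mapsto\frac{[x+a_i+\gamma+u][x^*+a_{i'}+\gamma+u]}{[a_i+\gamma+u][a_{i'}+\gamma+u]}\prod_k\frac{[a_k+\gamma+u]}{[u-b_k]}
\]
is elliptic. Its poles are the points $b_j$ and, if $i=i'$, the point $-a_i-\gamma$. Its residues sum to zero, which is \eqref{cauchy}.

For capacity one, $W$ becomes
\[
W_1(z)=\prod_t\frac{\prod_k[z_t+b_k+\gamma]}{\prod_{k\ne i_t}[z_t-a_k^{(t)}]},
\]
and $W'$ becomes its mirror image $W_1'$. We first show that, with $x_t^*=-\vartheta-x_t$,
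\begin{equation}\label{one}
\sum_yK_\gamma(z,y;x)K_\gamma(\tilde z,y;x^*)W_1'(y)=\frac{\delta_{z,\tilde z}}{W_1(z)}\prod_t[x_t][x_t^*].
\end{equation}
Use the first form of \eqref{tel} in the first kernel and the second form in the second kernel. The denominators $[a_i+y_t+\gamma]$ cancel the numerator of $W_1'$. The summand is then $\prod_{t,k}[z_t+b_k+\gamma]^{-1}$ times a product over the sites $t$, whose $t$th factor depends on $y$ only through $j_t,\dots,j_L$.

If $z$ and $\tilde z$ agree before site $t$, that factor is the summand of \eqref{cauchy} with $a=a^{(t)}$, $b=b^{(t)}$ and $j=j_t$. The hypothesis of \eqref{cauchy} holds, because $\sum_k(a_k^{(t)}+b_k^{(t)}+\gamma)=\vartheta$. Summing over $j_1,j_2,\dots,j_L$ in this order proves \eqref{one}.

Next we check that $W_1(z)=W(\mu)\varrho(z)$ whenever $z$ represents $\mu$. Exchanging two adjacent letters of different colors inside a block multiplies both $W_1$ and $\varrho$ by $[\delta+1]/[\delta-1]$. So we may assume that the colors weakly increase in each block. Write $a_{ik}=a_{p,i}-a_{p,k}$ and $\mu_i=\mu_{p,i}$. Block $p$ contributes
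\[
\frac{\prod_i[\mu_i]!}{[J_p]!}\prod_{i<k}\frac{[a_{ik}-\mu_k]_{\mu_i}}{[a_{ik}]_{\mu_i}}
\]
to $\varrho$. It contributes $\prod_{i<k}[a_{ik}]_{\mu_i}[a_{ki}-\mu_i]_{\mu_k}$ to the denominator of $W_1$. This proves the claim. Likewise $W_1'(y)=W'(\xi)\varrho'(y)$.

Now take $x=\bx\up$ in \eqref{one}, so that $x^*=(\bx^*)\dn$. Multiply by $\varrho(\tilde z)$ and sum over the words $\tilde z$ representing $\tilde\mu$. This applies $\Pi$, so the second kernel becomes $K_\gamma(\tilde\mu,\xi;\bx^*)$, which depends on $y$ only through $\xi$. The sum over the words $y$ representing $\xi$ then applies $\Pi'$ to the first kernel. By Theorem~\ref{multi}, it gives $K_\gamma(\mu,\xi;\bx)$. On the right side we get $\varrho(z)/W_1(z)=1/W(\mu)$ if $\mu=\tilde\mu$, and zero otherwise. This is the stated relation. The other relation follows because the matrices are square. \qed

\subsection{Proof of Corollary \ref{trig}}

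All our identities are homogeneous in $[\,\cdot\,]$, so they persist for $[u]=q^u-q^{-u}$. As $q^c\to\infty$,
\[
\frac{K_\gamma(\mu,\xi;\bx\pm c)}{\prod_p[x_p\pm c]_{J_p}}\longrightarrow q^{\pm\sum_t(z_t+y_t+\gamma)}K^{\mathrm{tr}}_\gamma(\mu,\xi).
\]
The power of $q$ is a conserved factor, so Theorem~\ref{main} gives the duality. Since $(\bx+c)^*=\bx^*-c$, Theorem~\ref{biorth} gives the orthogonality. Part (b) is proved in the Appendix. \qed

\subsection{Proof of Theorem \ref{class}}

\subsubsection{The Solutions of \eqref{X}}

If $j_t\ne j_{t+1}$, then dividing \eqref{X} by $[\delta][\eps+1]$ turns it into
\begin{equation}\label{exch}
d(\cdot\,,s_ty)=R_t(y_{t+1}-y_t)\,d(\cdot\,,y).
\end{equation}
If $j_t=j_{t+1}$, then $\eps=-1$, and \eqref{X} says that $d(\cdot\,,y)$ is $s_t$-invariant.

Let $d$ solve \eqref{X}. By the second condition, $f=d(\cdot\,,y^\circ)$ lies in $\mathcal F$. A shortest passage from $y$ to $y^\circ$ exchanges only letters of different colors, so \eqref{exch} gives $d=d_f$.

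Conversely, let $f\in\mathcal F$. Then $d_f$ satisfies \eqref{exch}, by \eqref{YBE}. If $j_t=j_{t+1}$, then $-y_{t+1}=-y_t+1$, and these two labels are adjacent in $y^\circ$, in the same order. By Lemma~\ref{fusion}(b), $d_f(\cdot\,,y)$ is $s_t$-invariant.

So $f\mapsto d_f$ is an isomorphism from $\mathcal F$ onto the solutions of \eqref{X}. The factor $e^{\nu\sum x_t}$ is symmetric in $x$. By Theorems~\ref{two} and~\ref{multi}, each function \eqref{all} is therefore a duality function.

\subsubsection{Completeness}

Say that a function $\phi$ on $\C^L$ has \emph{multiplier} $(\chi_1,\dots,\chi_L)$ if shifting $x_r$ by any $\omega\in\Gamma$ multiplies $\phi$ by the constant $\chi_r(\omega)$. Nonzero functions with distinct multipliers are linearly independent.

Let $D$ be a duality function of order one, and write
\[
E=\psi\psi'D=g(z,y;x)\prod_r[x_r+z_r+y_r].
\]
Each nonzero $g(z,y;\cdot)$ has a multiplier. It is a product of functions of one variable, so it has neither a zero nor a pole along the hyperplane $w=x_{t+1}-x_t=0$. By Theorem~\ref{multi}, $E$ is an intertwiner. In the notation of the proof of Theorem~\ref{two}, with $c=0$, relation \eqref{int} reads
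\begin{equation}\label{split}
A_1\,g(z,y;s_tx)+\frac{[\delta+1]}{[\delta]}g(s_tz,y;s_tx)=A_2\,g(z,y;x)+\frac{[\eps+1]}{[\eps]}g(z,s_ty;x).
\end{equation}
Here
\[
A_1=\frac{[1][\delta-w][U+\eps][U+\delta+w]}{[\delta][w][U+w][U+\delta+\eps]},
\]
and $A_2$ is $A_1$ with $\delta$ and $\eps$ exchanged. Both are elliptic in $x_t$ and in $x_{t+1}$, and both have a pole along $w=0$.

The terms of \eqref{split} with a given multiplier must cancel among themselves. If $g(z,y;\cdot)\ne0$, then exactly two terms have a pole along $w=0$. So $g(z,y;x)$ and $g(z,y;s_tx)$ have the same multiplier. As this holds for all $t$, the multiplier of each nonzero entry has the form $(\chi,\dots,\chi)$.

Hence \eqref{split} splits according to $\chi$. Keeping only the entries of $E$ with a given $\chi$ therefore leaves an intertwiner $E_\chi$. By the assumed form of any one of these entries, $\chi$ is the multiplier of $e^{\nu x}[x+c]/[x]$ for some $c,\nu$. Divide an entry of $E_\chi$ by $\prod_re^{\nu x_r}[x_r+c+z_r+y_r]$. In each variable, the quotient is elliptic with at most one pole per period. So it is a constant $d(z,y)$. By Theorem~\ref{two}, $d$ solves \eqref{X}, and thus $d=d_f$ for some $f\in\mathcal F$. This proves (a).

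\subsubsection{Parts (b) and (c)}

Let $n=m=2$. By \eqref{tel}, $d_\gamma(z,y^\circ)$ is a conserved factor times
\[
f_r(\gamma)=\prod_{t\le\beta_0}[z_t+b_1+\beta_1+\gamma]\prod_{t>\beta_0}[z_t+b_0+\gamma],
\]
where $r$ is the number of particles among the first $\beta_0$ letters of $z$. The space $\mathcal F$ consists of all functions of $r$. At $\gamma_s=-a_1-s-b_1-\beta_1$, we have $f_r(\gamma_s)=0$ exactly when $s<r$. So the matrix $(f_r(\gamma_s))$, with $r$ and $s$ ranging over the possible values of $r$, is triangular with nonzero diagonal. It remains invertible when the $\gamma_s$ are moved slightly, off the poles of $d_\gamma$. This proves (b).

In the trigonometric case, letting $q^U\to\infty$ in \eqref{W} gives $[\eps][\delta-w]-[\delta][\eps-w]=[w][\delta-\eps]$. Hence $R_t(w)d-R_t'(w)d$ is $[w]/([1+w][\delta][\eps])$ times the left side of \eqref{X}. The solution of \eqref{X} given above applies unchanged. This proves (c). \qed

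\subsection{Proof of Theorem \ref{asep}}

Recall that $\theta_1(u\pm\tau/2)$ is a constant times $e^{\mp\pi\mathbf{i}u}\theta_4(u)$, and that $\theta_4$ is positive and periodic on $\R$. So for $u\in\pm\omega+\R$, the modulus of $[u]$ is bounded above and below, and $[u+1]/[u]\in e^{\mp\pi\mathbf{i}\eta}\R_{>0}$.

The rate \eqref{rate} is a product of three ratios $[u\pm1]/[u]$. If $i_t\ne i_{t+1}$, exactly two of them have nonreal arguments, and their phases cancel. For two particles, the third ratio is $[\delta+1]/[\delta]$. For a particle and a hole, it involves only brackets $[v+a_0-r]$ with $0\le r\le k$. In both cases it takes finitely many values, all positive by \eqref{pos}. If $i_t=i_{t+1}$, the rate is zero.

Let $\cL=\sum_t\cL_t$ and $\cL'=\sum_t\cL'_t$ be the two generators, written as sums over bonds. Fix $(z,y)$, and choose $M$ so that all particles lie in $(-M,M)$. Let $G_t(x_t)$ be $G_t$ with $x_t$ added to $c$, $v$ and $v'$, and put $D=\prod_{|t|\le M}G_t(x_t)$. By \eqref{K1} and \eqref{tel}, $D$ is a conserved factor times $\D_{c-\gamma,\gamma}$ for the words on $[-M,M]$. Hence $P_tD(s_tx)=P'_tD(x)$.

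Set $x_{t+1}=w$ and all other rapidities equal to $0$. By \eqref{R},
\[
P_t=1+w\frac{[0]'}{[1]}\cL_t+O(w^2),\qquad P'_t=1+w\frac{[0]'}{[1]}\cL'_t+O(w^2).
\]
The terms of order $w$ give $(\cL_t-\cL'_t)D=\frac{[1]}{[0]'}(\partial_{x_{t+1}}-\partial_{x_t})D$ at $x=0$. Summing over $t$ leaves only the derivatives at $\pm M$. The triple $(z_t+y_t,\ z_t-t,\ y_t+t)$ equals
\[
(a_0+b_0-k,\ a_0-k,\ b_0)\ \text{ at }t=M,\qquad (a_0+b_0-k',\ a_0,\ b_0-k')\ \text{ at }t=-M.
\]
On configurations whose particles lie in $[-M,M]$, $\D$ is a constant multiple of $D|_{x=0}$. Therefore $\cL\D=(\cL'+\kappa)\D$. The generators commute, so $\cL^r\D=(\cL'+\kappa)^r\D$ for all $r$.

The $G_t$ are uniformly bounded. The $|G_t^\pm|$ are uniformly bounded below, because $\gamma+a_i+b_0\in\omega+\R$ for $i\ge1$. So $|\D|\le C^{1+\ell}$, where $\ell$ is the largest distance of a particle from the origin. The total jump rates are bounded, and a jump changes $\ell$ by at most $1$. Hence the series for $e^{T\cL}\D$ and $e^{T(\cL'+\kappa)}\D$ converge absolutely and equal the two sides of the claimed identity.

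Finally, if $k\ne k'$, then $k-k'\notin\Gamma$. So $\kappa$ is a nonconstant elliptic function of $c$, and it has a zero. The case $k=k'$ is immediate. \qed

\section{Appendix: Matching of Weights and Duality Functions}

Throughout, $n=m=2$. Measure the parameters of \cite[Definition 1.1]{ABB} in units of their $2\eta$. Their weights are then the entries of $P_t$, with their $(x,y,\lambda,v)$ equal to our
\[
\big(x_t,\ x_{t+1},\ a_1^{(t)}-a_0^{(t)},\ 1+t-v-a_0^{(t)}\big).
\]

We now prove Corollary~\ref{trig}(b). Put $Q=q^2$ and $\ell=a_1-a_0$. In the trigonometric model, the two coefficients in \eqref{R} are
\[
\frac{(Q-1)(Q^w-Q^\delta)}{(Q^{w+1}-1)(1-Q^\delta)},\qquad \frac{(Q^w-1)(1-Q^{\delta+1})}{(Q^{w+1}-1)(1-Q^\delta)} .
\]
For $\delta=\pm\ell$ these are the dynamic six vertex weights of \cite{KZ}, with spectral parameter $Q^w$. For the reversed model, the limit $q^{b_1-b_0}\to\infty$ gives their non-dynamic reversed weights. Their higher spin weights are obtained from these by fusion.

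For line $p$, write $\mu,\xi,J$ for its two particle numbers and its capacity. Write $M,X,S$ for the sums of these three quantities over the lines to its left. Put
\[
r=J-\mu,\qquad A=Q^{\ell+2M-S-r},\qquad B=Q^{\ell-c+M+X-S-r}.
\]
The function $\D_c^{\mathrm{KZ}}$ is the product over $p$ of $Q^{-JX-\xi(M+\mu)}\Phi_r(\xi,J;B)$, where
\[
\Phi_r(\xi,J;B)=(B;Q)_r\ {}_3\varphi_2\left(\begin{matrix}Q^{-r},Q^{-\xi},A\\Q^{-J},B\end{matrix};Q,Q\right).
\]
We choose $\gamma=-c-a_0-b_0-\beta_0$.

\medskip\noindent\emph{Capacity one.} By \eqref{tel}, $K^{\mathrm{tr}}_\gamma$ is a conserved factor times $\prod_t[\gamma+a^{(t)}_{1-i_t}+y_t]$. Put $g=M+X-S$, $h=M-X$ and $\Theta=\gamma+a_0+b_1+\beta_1-1$. For $(\mu,\xi)=(0,0),(1,0),(0,1),(1,1)$, in this order, the factor at a site is
\[
[\ell-c-1+g],\qquad[-c-1-h],\qquad[\Theta+\ell+h],\qquad[\Theta-g].
\]
Divide the product by $q^{\beta_1\Theta}$ and let $q^\Theta\to\infty$. The quantity $h$ rises by one at sites $(1,0)$, falls by one at sites $(0,1)$, and is otherwise constant. So replacing the factor $[-c-1-h]$ at each rise by a factor $[-c-h]$ at each fall changes the product by a conserved factor. The four factors become
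\[
[\ell-c-1+g],\qquad1,\qquad q^{\ell+h}[-c-h],\qquad q^{-g}.
\]
The corresponding factors of $\D^{\mathrm{KZ}}_c$ are $Q^{-X}(1-B)$, $Q^{-X}$, $Q^{-X-M}(A-B)$ and $Q^{-X-M-1}$. Dividing these by ours gives $(-q^{\ell-c})^{1-\mu}q^e$, with
\[
e=M-X-S-1,\qquad-2X,\qquad-2S-2,\qquad-X-M-S-2.
\]
In each case, $e$ is the increment across the site of $\binom X2-X(S+M)-\binom{S-M+1}2$. So the product of the ratios is a conserved factor.

\medskip\noindent\emph{Arbitrary capacity.} By Theorem~\ref{multi}, it remains to show that $\Pi'$ takes $\D_c^{\mathrm{KZ}}$ for capacity one to $\D_c^{\mathrm{KZ}}$ for the given capacities. In the limit, $\varrho'$ is a product over blocks of probability measures on the occupations $\nu_1,\dots,\nu_J$ of the reversed model. An arrangement has weight proportional to $Q^{\#\{s<t:\ \nu_s=1,\ \nu_t=0\}}$. Thus $\nu_1=1$ with probability $\pi_1$, where
\[
\pi_k=\pi_k(\xi,J)=(Q^{-\xi};Q)_k/(Q^{-J};Q)_k .
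\]
Given $\nu_1$, the remaining occupations have a law of the same kind.

Represent $\mu$ by the word that lists the $r$ holes of each block first. The capacity one factors in the block multiply to $Q^{-JX-\xi(M+\mu)}$ times
\[
\prod_{s=1}^rQ^{-\nu_s(r-s)}\Big(1-BQ^{r-s+\nu_1+\dots+\nu_{s-1}}-\nu_s(1-AQ^{r-s})\Big).
\]
We must show that the mean of this product is $\Phi_r$. Both equal $1$ for $r=0$. By conditioning on $\nu_1$, it suffices to check that
\[
\Phi_r(\xi,J;B)=(1-\pi_1)(1-BQ^{r-1})\Phi_{r-1}(\xi,J-1;B)+\pi_1(A-B)\Phi_{r-1}(\xi-1,J-1;BQ).
\]
Write $\Phi_r=\sum_kC_{r,k}e_k$, with
\[
C_{r,k}=Q^k(Q^{-r};Q)_k/(Q;Q)_k,\qquad e_k=\pi_k\,(A;Q)_k(BQ^k;Q)_{r-k}.
\]
We have
\[
(1-\pi_1)\pi_k(\xi,J-1)=Q^{-k}(\pi_k-\pi_{k+1}),\qquad \pi_1\pi_k(\xi-1,J-1)=\pi_{k+1},
\]
and $Q^k(A-B)=(1-BQ^k)-(1-AQ^k)$. So the right side of the recursion is $\sum_{k<r}Q^{-k}C_{r-1,k}(e_k-e_{k+1})$. This equals $\Phi_r$, because $Q^{-k}C_{r-1,k}-Q^{1-k}C_{r-1,k-1}=C_{r,k}$. \qed

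\end{document}
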